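# The Garden of Eden theorem and the conjugacy problem for 𝓑-free subshifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every surjective cellular automaton on any $\mathscr B$-free subshift is invertible, that the automorphism group is abelian, and that the Mirsky measure is a conjugacy invariant. For taut $\mathscr B$ we prove the Garden of Eden theorem, describe all conjugacies by an arithmetic criterion, and determine exactly which groups occur as automorphism groups. We also show that the Garden of Eden theorem fails for a Behrend set, and that a $\mathscr B$-free subshift can have more than one measure of maximal entropy.

## 1. Introduction

Let $\mathscr B\subset\mathbb N$ be primitive, meaning that no element divides another. Put $\mathcal F=\mathbb Z\setminus\bigcup_{b\in\mathscr B}b\mathbb Z$ and $\eta=\mathbf 1_{\mathcal F}$. The *$\mathscr B$-free subshift* $X$ is the orbit closure of $\eta$ under the left shift $S$. The set $\mathscr B$ is *taut* if deleting any element increases the logarithmic density of $\mathcal F$. It is *Behrend* if $1\notin\mathscr B$ and this density is zero. If $\sum 1/b<\infty$, then $\mathscr B$ is taut.

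A *cellular automaton* (CA) is a continuous map $X\to X$ commuting with $S$. It is *pre-injective* if it separates distinct points that differ in finitely many coordinates. The *Garden of Eden theorem* holds for $X$ if surjective CA are pre-injective (the Moore property) and conversely (the Myhill property).

Let $m$ be Haar measure on $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$, and define
$$W=\widehat{\mathbb Z}\setminus\bigcup_{b\in\mathscr B}b\widehat{\mathbb Z},\qquad U=\operatorname{int}W,\qquad \varphi(h)(n)=\mathbf 1_W(h+n).$$
Then $\eta=\varphi(0)$, and $\nu=\varphi_*m$ is the *Mirsky measure*. Write $\operatorname{Per}(A)=\{k:A+k=A\}$. Objects belonging to a second set $\mathscr B'$ are denoted $X',W'$, and so on.

### Previous results

Mentzen [Me] proved $\operatorname{Aut}(X)=\langle S\rangle$ when $\mathscr B$ is infinite and pairwise coprime with $\sum1/b<\infty$. Keller [K3] extended this to taut sets containing an infinite pairwise coprime subset, the *taut proximal* case. Keller, Lemańczyk, Richard and Sell [KLRS] extended it to hereditary $X$. They also proved the Garden of Eden theorem in the taut proximal case, and when $X$ equals the $\mathscr B$-admissible subshift. Gundlach and Klüners [GK] solved the conjugacy problem for shifts of power-free integers in number fields.

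For minimal $X$, which are Toeplitz subshifts, only partial results were known. Dymek [D] and Dymek, Kasjan and Keller [DKK] gave sufficient conditions for $\operatorname{Aut}(X)=\langle S\rangle$ in the regular Toeplitz case, and [DKK] found examples with torsion. Recently Dymek, Haque and Kasjan [DHK] showed that for infinite non-proximal $\mathscr B$, the automorphism group of the *hereditary closure* of $X$ contains that of the full shift.

### New results

Let $R$ be the reflection $(Rx)(n)=x(-n)$.

**Theorem A.** *Let $\mathscr B$ and $\mathscr B'$ be arbitrary.*

1. *Every surjective CA $\tau$ on $X$ is invertible, and $\tau^{-1}=R\tau R$. Hence $X$ has the Moore property and $\operatorname{Aut}(X)$ is abelian.*
2. *Every conjugacy $X\to X'$ carries $\nu$ to $\nu'$.*

By contrast, general Toeplitz subshifts can have non-invertible surjective CA [Do].

**Theorem B.** *If $\mathscr B$ is taut, the following properties of a CA on $X$ are equivalent: pre-injectivity, surjectivity, bijectivity, and preservation of $\nu$. On the other hand, the Myhill property fails for some Behrend set.*

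For a prime $p$, let
$$E_p=\{z\in\widehat{\mathbb Z}:\ \text{some } b\in\mathscr B\text{ divides }z,\text{ and every such }b\text{ is a multiple of }p\}.$$

**Theorem C.** *Let $\mathscr B,\mathscr B'$ be taut. For every conjugacy $\tau:X\to X'$ there is $g\in\widehat{\mathbb Z}$ with*
$$\tau\varphi(h)=\varphi'(h+g)\qquad\text{for all }h\in\widehat{\mathbb Z}.\tag{1}$$
*For a given $g$, a conjugacy satisfying (1) exists if and only if*

- **(C1)** $\operatorname{Per}(U)=\operatorname{Per}(U')$, *and*
- **(C2)** *there is a bounded sequence of integers $(i_p)$ such that $E'_p=E_p+g-i_p$ for all but finitely many $p$.*

*In particular, $\operatorname{Aut}(X)$ is isomorphic to the group of all $g\in\widehat{\mathbb Z}/\operatorname{Per}(W)$ satisfying (C2) with $\mathscr B'=\mathscr B$.*

For example, let $C,D$ be disjoint infinite sets of primes greater than $3$ with convergent reciprocal sums. Then $\{6\}\cup2C\cup3D$ has automorphism group $\mathbb Z^2$. The different sets $\{2\}\cup3C$ and $6C$ give conjugate subshifts: take $g_2=1$, $g_p=0$ for odd $p$, and all $i_p=0$.

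**Theorem D.** *The automorphism groups arising from infinite taut sets are exactly the groups*
$$\mathbb Z^{(r)}\oplus\bigoplus_p\mathbb Z/p^{a_p}\mathbb Z,\qquad 1\le r\le\aleph_0,\quad 0\le a_p<\infty,$$
*where $\mathbb Z^{(r)}$ is free abelian of rank $r$. Each occurs for a minimal $X$.*

The proofs in [KLRS] rest on monotonicity of CA, or on uniqueness of the measure of maximal entropy. Uniqueness is known whenever the minimal subsystem of $X$ is regular Toeplitz [DKS]. Neither property holds in general.

**Theorem E.**

1. *There is a taut $\mathscr B$ with $X$ hereditary, and a CA $\tau$ on $X$, such that no $t\in\mathbb Z$ satisfies $\tau x\le S^tx$ for all $x$.*
2. *There is a taut $\mathscr B$ with $X$ minimal and with two distinct measures of maximal entropy.*

Theorems A(2), B and E(1) answer three questions from [KLRS, §7]: on the Mirsky measure, on the Garden of Eden theorem for Behrend sets, and on monotone codes. That section also asks for $\operatorname{Aut}(X)$ in the Behrend case. We show that it is abelian, but do not decide whether it always equals $\langle S\rangle$.

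### Tools

We use four published results.

- **(T1)** The logarithmic density of $\mathcal F$ is $m(W)$ (Davenport–Erdős; see [H]).
- **(T2)** If $\mathscr B$ is taut, every open set meeting $W$ meets it in positive measure [KKL, Theorem A].
- **(T3)** If $\mathscr B$ contains no set $dA$ with $A$ infinite and pairwise coprime, then $\mathscr B$ is taut, $X$ is minimal and $W=\overline U$ [KKL, Theorem B].
- **(T4)** Always $\nu(X)=1$, and there is a taut $\mathscr B^\flat$, possibly $\{1\}$, with $\mathcal F^\flat\subset\mathcal F$ and $\nu^\flat=\nu$ [DKKL, Theorem C and Proposition E].

In $\widehat{\mathbb Z}$, $z'\mid z$ means $\operatorname{ord}_pz'\le\operatorname{ord}_pz$ for all $p$. Let $z^{(p)}$ be $z$ with its $p$-th coordinate replaced by $1$. Then
$$E_p=\{z\notin W:z^{(p)}\in W\}\subset p\widehat{\mathbb Z}.$$
We also need four elementary facts.

**(F1)** *$W$ and $U$ are closed under taking divisors.* For $U$, note that $z'w+q\widehat{\mathbb Z}\subset W$ implies $z'+q\widehat{\mathbb Z}\subset W$.

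**(F2)** *If $A$ is invariant under multiplication by units, then $\operatorname{Per}(A)$ is an ideal.* Indeed, every element of $\widehat{\mathbb Z}$ is a sum of two or three units. This applies to $W$, $U$ and $E_p$.

**(F3)** *If $p\mid b\in\mathscr B$, then $b\in E_p$ and $\operatorname{Per}(E_p)\subset b\widehat{\mathbb Z}$.* Proper divisors of $b$ lie in $W$, which gives the first claim. By (F2), a period outside $b\widehat{\mathbb Z}$ would yield a period moving $b$ to a unit multiple of a proper divisor of $b$. The same argument gives $\operatorname{Per}(W)=\bigcap_b b\widehat{\mathbb Z}$.

**(F4)** *Any set of $y$-smooth positive integers has finitely many minimal elements under divisibility* (Dickson's lemma). Here $y$-smooth means having no prime factor above $y$. The multiples in $\widehat{\mathbb Z}$ of such a set therefore form a clopen set.

## 2. The reflection argument

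As in [KR], consider the closure $\widehat X$ of $\{(S^n\eta,n):n\in\mathbb Z\}$ in $X\times\widehat{\mathbb Z}$. It projects onto both factors. Put $X_h=\{x:(x,h)\in\widehat X\}$. Since $U$ is open and $W$ is closed,
$$\mathbf 1_U(h+n)\le x(n)\le\mathbf 1_W(h+n)\qquad(x\in X_h,\ n\in\mathbb Z).\tag{2}$$
Call $n$ a *hole* of $h$ if $h+n\in\partial W=W\setminus U$. Thus each $x\in X_h$ arises from $\varphi(h)$ by erasing the ones at some holes.

Let $\tau:X\to X'$ be continuous and commute with $S$. Call $g$ a *phase* of $\tau$ if $\tau\eta\in X'_g$. A phase always exists. Since $R\eta=\eta$, we have $RX_h=X_{-h}$. In particular $\tau^*=R\tau R$ is again a continuous shift-commuting map $X\to X'$.

**Lemma 2.1.** *Let $g$ be a phase of $\tau$.*

(a) *$\tau(X_h)\subset X'_{h+g}$ for all $h$. Hence phases add under composition.*

(b) *$-g$ is a phase of $\tau^*$.*

(c) *If $\tau$ is a conjugacy, then $\tau(X_h)=X'_{h+g}$.*

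(d) *If a CA $\sigma$ has phase $0$, then $\sigma x\le x$ for all $x$. If it is also surjective, it is the identity.*

*Proof.* (a) We have $(\tau S^n\eta,n+g)\in\widehat X'$ for all $n$. Take limits.

(b) We have $\tau^*\eta=R\tau\eta\in X'_{-g}$.

(c) Let $g'$ be a phase of $\tau^{-1}$. Then $g+g'$ is a phase of the identity, and by (b) so is $-g-g'$. Hence $-g$ is a phase of $\tau^{-1}$. Apply (a).

(d) By (2), $\sigma\eta\le\eta$, and the inequality passes to the orbit closure. If $\sigma x=\eta$, then $\eta\le x$. This forces $x=\eta$, as in [KLRS, Lemma 2.1]. Indeed, for $b\in\mathscr B$, the support of $x$ meets no more classes modulo $b$ than $\mathcal F$ does, because every word of $x$ occurs in $\eta$. It contains $\mathcal F$, so it meets the same classes and misses $b\mathbb Z$. Thus $\sigma\eta=\eta$ and $\sigma=\mathrm{id}$. ∎

**Proof of Theorem A(1).** If $\tau$ is surjective, then $\tau^*\tau$ is surjective and has phase $0$. So $\tau^*\tau=\mathrm{id}$. Inversion on $\operatorname{Aut}(X)$ is therefore conjugation by $R$, which is a homomorphism. Hence the group is abelian. ∎

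## 3. The Garden of Eden theorem for taut sets

Call $z\in\widehat{\mathbb Z}$ *finite* if it is a unit times a positive integer, which we denote by $|z|$. Call $h$ *tame* if $h+n$ is finite for every $n\in\mathbb Z$.

**Lemma 3.1.** *Given $h,g\in\widehat{\mathbb Z}$, there are $h_k\to h$ with $h_k$ and $h_k+g$ tame, $\varphi(h_k)\to\varphi(h)$ and $\varphi'(h_k+g)\to\varphi'(h+g)$.*

*Proof.* We choose every coordinate $(h_k)_p$ outside the countable set $\mathbb Z\cup(\mathbb Z-g_p)$.

For $p\le10k$, take it congruent to $h_p$ modulo $p^k$, and so close to $h_p$ that for $|i|\le k$ the $p$-adic orders of $h_k+i$ and $h_k+g+i$ are at most those of $h+i$ and $h+g+i$, respectively.

For $p>10k$, make $h_k+i$ and $h_k+g+i$ units at $p$ for all $|i|\le p/10$. This excludes at most $2(p/5+1)<p$ residues.

The resulting points are tame. For $|i|\le k$ we have $h_k+i\mid h+i$ and $h_k+g+i\mid h+g+i$. Ones therefore persist by (F1), and zeros persist because $W$ and $W'$ are closed. ∎

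The next two lemmas are fibrewise versions of results of Keller [K1, K2]. The use of the zero–one law is his.

**Lemma 3.2.** *If $\mathscr B$ is taut, then $\varphi(h)\in X_h$ for all $h$, and $\operatorname{supp}\nu=X$.*

*Proof.* By Lemma 3.1 it suffices to show the following. For tame $h$, any $N$ and any neighbourhood $O$ of $h$, the set of $h'\in O$ with $\varphi(h')=\varphi(h)$ on $[-N,N]$ has positive measure and contains an integer.

For $d\in\mathcal F$, let $V_y(d)$ be the set of $u$ such that $du\in W$ after the coordinates of $u$ at primes $p\le y$ are replaced by $1$. These sets increase with $y$. Their union is a tail event containing $\{u:du\in W\}$, which has positive measure by (T2). By Kolmogorov's law, $m(V_y(d))\to1$.

Let $I=\{i\in[-N,N]:h+i\in W\}$ and $d_i=|h+i|$. Shrink $O$ to a clopen set on which the zeros of $\varphi(h)$ in $[-N,N]$ persist. For large $y$, take a clopen $C$ with $h\in C\subset O$ that depends only on coordinates $p\le y$, and on which $\operatorname{ord}_p(\,\cdot+i)$ is constant for $p\le y$ and $i\in I$. Conditionally on $h'\in C$, the event $h'+i\in W$ has probability $m(V_y(d_i))$. Hence
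$$G=\{h'\in C:h'+I\subset W\}$$
has positive measure when $y$ is large.

Let $W_K\supset W$ be the clopen set defined by $\mathscr B\cap[1,K]$. The integers $n\in C$ with $n+I\subset W_K$ have density at least $m(G)$. By (T1), those outside $G$ have upper logarithmic density at most $|I|\,m(W_K\setminus W)$. This tends to $0$, so $G$ contains an integer. ∎

**Lemma 3.3.** *Let $\mathscr B$ be taut.*

(a) *If $z\in\partial W$ is finite, then for every $y$ there is an integer $c>1$ with all prime factors above $y$ and $|z|c\notin\mathcal F$.*

(b) *If $h$ is tame, then $X_h$ is the full cube of sequences satisfying (2).*

*Proof.* (a) We may assume that $|z|$ is $y$-smooth. Choose $z'\notin W$ with the same orders as $z$ at all $p\le y$, and $b\in\mathscr B$ dividing $z'$. Let $c$ be the part of $b$ composed of primes above $y$.

(b) Let $J\subset[-N,N]$ be a set of holes. Take $y>2N$ such that $|h+i|$ is $y$-smooth for $|i|\le N$. Use (a) to choose pairwise coprime integers $c_j$ for the points $h+j$, $j\in J$. Define $h'$ by changing $h_p$ to $-j$ for each $p\mid c_j$.

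Then $h'+j\notin W$ for $j\in J$. For the other $i\in[-N,N]$, the points $h'+i$ and $h+i$ have the same orders. So on $[-N,N]$, the sequence $\varphi(h')\in X_{h'}$ is $\varphi(h)$ with exactly $J$ erased. Since $h'\to h$ as $y\to\infty$, the claim follows from closedness of $\widehat X$. ∎

**Proof of the equivalences in Theorem B.** Let $\tau$ be pre-injective. Then $\sigma=\tau^*\tau$ is pre-injective and has phase $0$. So $\sigma x\le x$ and $\sigma(X_h)\subset X_h$.

Let $h$ be tame and let $x_0$ be the least element of the cube $X_h$. Suppose $x\in X_h$ differs from $x_0$ in finitely many places. Then $\sigma$ maps the finite set $\{x':x_0\le x'\le x\}$ injectively into itself, hence onto itself. Writing $x=\sigma x'\le x'\le x$, we get $\sigma x=x$.

Such $x$ are dense in $X_h$, so $\sigma$ fixes $\varphi(h)$. By Lemma 3.1 it fixes $\eta$. Thus $\tau^*\tau=\mathrm{id}$, so $\tau^*$ and $\tau$ are surjective.

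Surjective implies bijective by Theorem A(1), and bijective implies pre-injective. Bijective CA preserve $\nu$ by Theorem A(2), proved next. A CA preserving $\nu$ is surjective because $\operatorname{supp}\nu=X$. ∎

## 4. Invariance of the Mirsky measure

**Proposition 4.1.** *If $\mathscr B,\mathscr B'$ are taut, a conjugacy $\tau:X\to X'$ with phase $g$ satisfies (1).*

*Proof.* By Lemma 3.1 we may assume that $h$ and $h+g$ are tame. By (2), it suffices to show that $\tau\varphi(h)(n)=1$ whenever $h+g+n\in\partial W'$.

Apply Lemma 3.3(a) to $h+g+n$ to obtain integers $c_k$ with all prime factors above $k$. Change $h$ at the primes dividing $c_k$ to get $h_k$ with $c_k\mid h_k+g+n$. By avoiding countably many values, we keep $h_k$ and $h_k+g$ tame. Clearly $h_k\to h$.

For large $k$ we have $h_k+g+n\notin W'$. For fixed $i\ne n$ and large $k$, the points $h_k+g+i$ and $h+g+i$ have the same orders. By Lemma 3.3(b), in the Hausdorff metric,
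$$X'_{h_k+g}\longrightarrow\{x'\in X'_{h+g}:x'(n)=0\}.$$

For fixed $i$ and large $k$, we also have $h+i\mid h_k+i$. So if $i$ is a hole of $h$, then $h_k+i\notin U$ by (F1). If $i$ is not a hole, then $h_k+i$ eventually lies in the same open set, $U$ or $\widehat{\mathbb Z}\setminus W$, as $h+i$. After passing to a subsequence, there is therefore a set $J$ of holes of $h$ with
$$X_{h_k}\longrightarrow\{x\in X_h:x|_J=0\}.$$

Lemma 2.1(c) now gives
$$\tau\{x\in X_h:x|_J=0\}=\{x'\in X'_{h+g}:x'(n)=0\}.$$
The right side is a proper subset of $X'_{h+g}$, so $J\ne\emptyset$. Since $\varphi(h)$ equals $1$ on $J$ and $\tau$ is injective, $\tau\varphi(h)(n)=1$. ∎

**Lemma 4.2.** *For every $\mathscr B$, the subshift $X^\flat$ is the smallest closed subset of $X$ carrying all invariant measures.*

*Proof.* By (T4) and Lemma 3.2, $X^\flat=\operatorname{supp}\nu\subset X$. Also $W^\flat\subset W$ and $m(W\setminus W^\flat)=0$.

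Any invariant measure on $X$ lifts to an invariant measure on $\widehat X$, whose second marginal is $m$. So almost every $(x,h)$ satisfies $x\le\varphi(h)=\varphi^\flat(h)$. We show that such an $x$ lies in $X^\flat$.

Fix $I=[-N,N]$ and let $J$ be the set of zeros of $x$ in $I$. Choose an integer $n$ with $S^n\eta=x$ on $I$, so close to $h$ that $\operatorname{ord}_p(n+i)\le\operatorname{ord}_p(h+i)$ for $p\le2N$ and $i\in I$. Put $h'_p=n$ if $p>2N$ and $p\mid n+j$ for some $j\in J$. Put $h'_p=h_p$ otherwise. Then
$$n+j\mid h'+j\quad(j\in J),\qquad h'+i\mid h+i\quad(i\in I\setminus J).$$
By (F1), $\varphi^\flat(h')=x$ on $I$. Finally, $\varphi^\flat(h')\in X^\flat$ by Lemma 3.2. ∎

**Proof of Theorem A(2).** By Lemma 4.2, a conjugacy restricts to a conjugacy of the two taut subsystems. By Proposition 4.1 and translation invariance of $m$, it carries $\nu=\nu^\flat$ to $\nu'$. ∎

## 5. Proof of Theorem C

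**Lemma 5.1.** *We have $k\in\operatorname{Per}(U)$ if and only if $X_h\cap X_{h+k}\neq\emptyset$ for some $h$.*

*Proof.* If the fibres meet, (2) shows that $h+n\in U$ implies $h+n+k\in W$. By density, $U+k\subset W$, and so $U+k\subset U$. Symmetrically $U-k\subset U$.

Conversely, $\partial W$ is nowhere dense. By Baire's theorem there is $h$ such that neither $h$ nor $h+k$ has a hole. If $k\in\operatorname{Per}(U)$, their fibres are the same singleton. ∎

### Necessity

Let $\tau$ be a conjugacy. Proposition 4.1 gives (1), and any $g$ satisfying (1) is a phase by Lemma 3.2. Lemmas 2.1(c) and 5.1 give (C1).

Let $\ell$ be a coding radius for both $\tau$ and $\tau^{-1}$, and let $p>2\ell+2$. Suppose $h+g\in E'_p$. Change $h_p$ so that $h+g$ and all $h+i$, $|i|\le\ell$, become units at $p$. This changes $\mathbf 1_{W'}(h+g)$. By (1) it changes some $\mathbf 1_W(h+i)$ with $|i|\le\ell$. So originally $h+i\in E_p$.

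Both $h+i$ and $h+g$ were divisible by $p$. Thus $i$ is the unique integer $i_p\in[-\ell,\ell]$ congruent to $g$ modulo $p$. This proves
$$E'_p-g\subset E_p-i_p.$$
The same argument for $\tau^{-1}$ gives the reverse inclusion. If no such $i_p$ exists, both $E_p$ and $E'_p$ are empty, and we take $i_p=0$. This proves (C2).

### Sufficiency

Assume (C1) and (C2), with $|i_p|\le\ell$. Fix $y>2\ell+2$ such that (C2) holds for all $p>y$. Call these primes *large* and the others *small*. Let $P_i$ be the set of large primes with $i_p=i$.

**Step 1.** *For $p\in P_i$, membership in $E_p$ depends only on the small coordinates and those in $P_i$.*

Let $q\notin P_i$ be large. If $E_q=\emptyset$, then $q$ divides no element of $\mathscr B$, and there is nothing to prove. Otherwise $g\equiv i_q\pmod q$, because $E_q,E'_q\subset q\widehat{\mathbb Z}$. So $\gamma=g-i$ is a unit at $q$.

Fix all coordinates of $z$ except $z_q$. Then $\mathbf 1_{E_p}(z)$ is constant while $z_q$ is a unit. Since $E_p=E'_p-\gamma$, it is also constant while $z_q+\gamma_q$ is a unit. These two sets intersect and cover $\mathbb Z_q$, which proves the claim.

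Let $[z]$ be the set of points with the same small coordinates as $z$. Let $z^\circ\in[z]$ have all large coordinates equal to $1$. Define
$$A_i=\{z:[z]\cap E_p\ne\emptyset\text{ for some }p\in P_i\},\qquad |i|\le\ell.$$
Define $A'_i$ in the same way from the sets $E'_p$. Then $A'_i=A_i+g-i$.

We will use the following *stripping procedure*. Suppose $z^\circ\in W$ and $b\in\mathscr B$ divides $z$. Replace the large coordinates of $z$ by arbitrarily chosen units: first all those at primes not dividing $b$, then the rest one at a time. The last point outside $W$ lies in $E_p\cap[z]$ for some large $p\mid b$.

**Step 2.** *The sets $A_i$ are disjoint and clopen, and $\mathbf 1_W$ is locally constant outside their union.*

Suppose $[z]$ meets $E_p$ and $E_q$, where $i_p\neq i_q$. By Step 1 we can combine coordinates to get $w\in E_p\cap E_q$. Step 1 also gives $w^{(p)}\in E_q$, contradicting $w^{(p)}\in W$. So the sets are disjoint.

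Next, $z\in A_i$ if and only if

> (∗) $z^\circ\in W$, and some $b\in\mathscr B$ has all its large prime factors in $P_i$ and has $y$-smooth part dividing $z$.

If (∗) holds, strip a multiple of $b$ in $[z]$. Conversely, let $w\in E_p\cap[z]$ with $p\in P_i$. By Step 1 we may make its large coordinates outside $P_i$ units. Any $b\in\mathscr B$ dividing $w$ then works, and $z^\circ\mid w^{(p)}\in W$.

By (F4), condition (∗) is clopen. Outside $\bigcup A_i$, stripping shows that $\mathbf 1_W(z)=\mathbf 1_W(z^\circ)$, which is locally constant by (F4). In particular $\partial W\subset\bigcup A_i$.

**Step 3.** *For $z\in A_i$ we have $\mathbf 1_W(z)=\mathbf 1_{W'}(z+g-i)$.*

Put $\gamma=g-i$ and suppose $z\notin W$. Strip $z$ using units $t_q$ for which $t_q+\gamma_q$ is also a unit. We obtain $w\in E_p\cap[z]$ with $w+\gamma\mid z+\gamma$. By disjointness $p\in P_i$, so $w+\gamma\in E'_p$. Hence $z+\gamma\notin W'$. The converse follows by symmetry.

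Since $A_i$ is open, translation by $g-i$ carries $A_i\cap\partial W$ onto $A'_i\cap\partial W'$.

**Step 4.** *If $z,z'\in\partial W$ and $z-z'\in\operatorname{Per}(U)$, then they lie in the same $A_i$.*

Define $w$ by choosing, at each prime, the coordinate of $z$ or $z'$ of smaller order. By (F2), $w-z\in\operatorname{Per}(U)$, so $w\notin U$. Also $w\mid z$, so $w\in W$. Thus $w\in A_i$ for some $i$. Condition (∗) passes from $w$ to its multiples $z,z'\in W$.

**Step 5: construction of the conjugacy.** For $(x,h)\in\widehat X$, put
$$\Theta(x,h)=\begin{cases}x(i)&\text{if }h+g\in A'_i,\\ \mathbf 1_{W'}(h+g)&\text{if }h+g\notin\bigcup_iA'_i.\end{cases}$$
This is continuous by Step 2 for $\mathscr B'$. By Step 3, $\Theta(\varphi(h),h)=\mathbf 1_{W'}(h+g)$. Hence the continuous map
$$(x,h)\longmapsto\big(\Theta(S^nx,h+n)\big)_{n\in\mathbb Z}\tag{3}$$
sends $(\varphi(h),h)$ to $\varphi'(h+g)$. By Lemma 3.2 and density, it sends $X_h\times\{h\}$ into $X'_{h+g}$.

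We claim that $\Theta(x,h)$ depends only on $x$. Suppose instead that $\Theta(x,h)=1$ and $\Theta(x,\tilde h)=0$. By Lemma 5.1 and (C1),
$$h-\tilde h\in\operatorname{Per}(U)=\operatorname{Per}(U').$$
By (2), $h+g\in W'$ and $\tilde h+g\notin U'$. So $h+g\in\partial W'\cap A'_i$ for some $i$. Consequently $x(i)=1$, and $h+i\in\partial W\cap A_i$ by Step 3.

It follows that $\tilde h+i\in W\setminus U$. Step 4 gives $\tilde h+i\in A_i$, that is, $\tilde h+g\in A'_i$. Then $\Theta(x,\tilde h)=x(i)=1$, a contradiction.

By compactness, (3) descends to a continuous shift-commuting map $X\to X'$ satisfying (1). The same construction with $-g$ gives its inverse. ∎

**Corollary 5.2.** *Let $\mathscr B,\mathscr B'$ be taut, and suppose $\mathscr B$ contains an infinite pairwise coprime set. If $X$ and $X'$ are conjugate, then $\mathscr B=\mathscr B'$.*

*Proof.* The Chinese remainder theorem gives $U=\emptyset$. Since $X'$ is not a point, (C1) gives $U'=\emptyset$. Steps 3 and 4 then give $W'=W+\gamma$ for some $\gamma$.

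Let $b\in\mathscr B$ and $d=\gcd(b,\gamma)$. The coset $\gamma+b\widehat{\mathbb Z}$ misses $W'$ and contains a unit multiple of $d$. Hence $d\widehat{\mathbb Z}=\gamma+d\widehat{\mathbb Z}$ misses $W'$, so $d\notin W$. By primitivity $d=b$. Thus $\gamma\in\operatorname{Per}(W)$ and $W'=W$. ∎

## 6. Proof of Theorem D

### Restrictions

Let $e_q=\sup_b\operatorname{ord}_qb$, and let $P$ be the set of primes with $e_q>0$. By Theorem C and (F3), the countable group $G=\operatorname{Aut}(X)$ is a subgroup of
$$\prod_{q\in P}\mathbb Z_q/q^{e_q}\mathbb Z_q,$$
where $q^\infty\mathbb Z_q=0$. For $g\in G$ and all sufficiently large $p$, (F3) gives
$$g\equiv i_p\pmod b\qquad\text{whenever }p\mid b\in\mathscr B.\tag{4}$$

Thus $g_q$ is represented by $i_q$ for large $q$. Every remaining coordinate is also represented by an integer. This is clear if $e_q<\infty$. If $e_q=\infty$, apply (4) along elements $b$ with $\operatorname{ord}_qb\to\infty$. Almost all of them have a large prime factor by (F4), and $(i_p)$ takes finitely many values.

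So $g$ is represented by a bounded integer sequence on $P$. Let $\Lambda$ be the group of such sequences, modulo the finitely supported ones that vanish wherever $e_q=\infty$. We obtain a homomorphism $G\to\Lambda$. Its kernel is a subgroup of $\bigoplus_{e_q<\infty}\mathbb Z/q^{e_q}\mathbb Z$, so it has the form $\bigoplus\mathbb Z/q^{a_q}\mathbb Z$.

Countable subgroups of $\Lambda$ are free, by an argument going back to Specker. Indeed, $\Lambda$ is the group of integer step functions on a Boolean algebra. A countable subgroup lies in an increasing union of groups of step functions on finite subalgebras. Each of these is finitely generated, free, and a direct summand of the next. So the union is free, and so are its subgroups.

Hence $G$ is the direct sum of the kernel and a free abelian group. The rank is positive because $S$ has infinite order when $\mathscr B$ is infinite.

### Realisation

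Fix $r$ and $(a_p)$. Take a tree with root $o$, consisting of $r$ rays if $r$ is finite, and binary if $r=\aleph_0$. Identify its non-root vertices bijectively with the primes.

Let $\pi(q)$ be the product of the primes on the path from $o$ to $q$, including $q$, with $\pi(o)=1$. Let $t(q)$ be the grandparent of $q$, or $o$ if $q$ has depth $1$. Let $\mathscr B$ consist of the minimal elements among the following *generators*:

- (i) $\pi(u)u'$, for distinct siblings $u,u'$;
- (ii) $\operatorname{lcm}(\pi(u),q^2)$, for each prime $q$ and each grandchild $u$ of $t(q)$;
- (iii) $\pi(t(q))\,q^{2+a_q}$, for each prime $q$.

The use of an extra prime power to produce torsion follows [DKK].

A generator divisible by $q$ is divisible by $\pi(t(q))$. Each generator of type (iii) is minimal: its primes lie on one ray, and $q$ is both its only repeated prime and its only prime strictly below $t(q)$. Thus $e_q=2+a_q$, and every $E_q$ is nonempty.

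For each $n$, almost all generators are divisible by one of the finitely many $\pi(w)$ with $w$ of depth $n$. If $dA\subset\mathscr B$ with $A$ infinite and pairwise coprime, some such $\pi(w)$ would divide $d$ for every $n$. This is impossible. By (T3), $\mathscr B$ is taut and $X$ is minimal.

The generators of type (i) give the following.

> (∗∗) Let $w$ have depth $n$, and let $p$ lie below $w$ at depth greater than $n+2$. Every point of $E_p$ is divisible by $\pi(w)$, and by no other $\pi(w')$ with $w'$ of depth $n$.

**Rank.** Fix $n$ and let $Q=\prod q^{e_q}$, over primes of depth at most $n+2$. In the situation of (∗∗), membership in $E_p$ depends only on the residue modulo $Q$ and the coordinates below $w$. Indeed, a generator involving any other prime is divisible by another $\pi(w')$.

For $w$ of depth $n$, let $g^w$ have coordinate $Q$ at the primes below $w$, and $0$ elsewhere. Then $g^w$ satisfies (C2), with $i_p=Q$ below $w$ and $i_p=0$ elsewhere. These elements are linearly independent. So $G$ has rank at least $r$, which settles the case $r=\aleph_0$.

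Let $r$ be finite and $g\in G$. If $q$ is sufficiently deep and $p$ lies at least two levels below it, (4) applied to the generators (iii) gives
$$i_p\equiv g\equiv i_q\pmod q.$$
By boundedness, $i_p=i_q$. So $(i_p)$ is eventually constant on each ray, and the image of $G$ in $\Lambda$ has rank at most $r$.

**Torsion.** Let $g$ be supported at one prime $q$. If $g\in G$, then (4) forces $i_p=0$ for almost all $p$. So $g\in G$ exactly when $g$ is a period of almost all $E_p$.

For sufficiently deep $p$, the set $E_p$ misses $\pi(t(q))q^2\widehat{\mathbb Z}$. Otherwise, by (∗∗), some point of $E_p$ would be divisible by a generator (ii) not involving $p$. Only generator (iii) for $q$ can be divisible by $q^3$. Hence $q^2\mathbb Z_q\subset\operatorname{Per}(E_p)$.

If $p$ lies far below $q$, every point of $E_p$ has order exactly $1$ at $q$. By (F2), its periods in $\mathbb Z_q$ are then exactly $q^2\mathbb Z_q$. So the $q$-primary part of $G$ is
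$$q^2\mathbb Z_q/q^{2+a_q}\mathbb Z_q\cong\mathbb Z/q^{a_q}\mathbb Z.\qquad∎$$

## 7. A Behrend set without the Myhill property

This section completes the proof of Theorem B. Identify sequences with their supports, and put
$$T(x)=\{n:n-1,n,n+1\in x\},\qquad \tau x=x\setminus T(x).$$
The map $\tau$ is a sliding block code, and $\tau x$ never contains the word $111$. We construct $X$ so that it contains this word, is $\tau$-invariant, and makes $\tau$ pre-injective.

**Construction.** We build increasing finite symmetric divisor-closed sets $F_k\subset\mathbb Z\setminus\{0\}$, starting from $F_0=\{\pm1,\pm2,\pm3\}$, such that
$$6\notin F_k,\qquad\text{and no }c\ge2\text{ has }2c,3c\in F_k.\tag{5}$$

Given $F_k$, put $A=F_k$ for even $k$ and $A=\tau F_k$ for odd $k$. Let $L=L_k=\max F_k$. Choose $M=M_k\ge8L^4$ with $\sum_{L<p\le M}1/p\ge1$.

Consider large $N=(M!)^2t$. For $i\in A$ we have $N+i=ir_i$ with $r_i\equiv1\pmod{M!}$. The $r_i$ are pairwise coprime, since a common prime factor would divide a difference of two elements of $A$.

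*Claim.* There are arbitrarily large $t$ with the following property. If $d>M$, $i,j\in A$, $d\mid N+i$ and $d+1\mid N+j$, then
$$\frac{N+i}{d}=\frac{N+j}{d+1}.$$

To prove this, let $t\in(Y,2Y]$, and call the two quotients $a,a'$. Then $(a-a')d=a'+i-j$. If $a\ne a'$, this gives $d\le(N+L)/d+2L$, so $d\le C\sqrt Y$ with $C$ independent of $Y$.

The parts of $d$ and $d+1$ coprime to $M!$ are coprime to each other and are each at least $d/L$. So, for given $i,j,d$, the integer $t$ lies in one class modulo a number at least $d^2/L^2$. The number of bad $t$ is therefore at most
$$4L^2\sum_{M<d\le C\sqrt Y}\Big(\frac{YL^2}{d^2}+1\Big)\le\frac Y2+O(\sqrt Y).$$
This proves the claim.

Fix such an $N=N_k>4M$. Let $F_{k+1}$ consist of $F_k$ and all positive and negative divisors of the numbers $N+i$, $i\in A$. Then
$$F_{k+1}\cap[-M,M]=F_k,\qquad F_{k+1}\cap[N-M,N+M]=N+A.\tag{6}$$

Property (5) persists. Suppose $2c,3c\in F_{k+1}$ with $c\geq2$. Their $M$-smooth parts lie in $F_k$, so by (5) $c$ is coprime to $M!$. Then $c$ divides a unique $r_i$, and this forces $6\mid i$, which is impossible.

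Moreover,
$$T(F_{k+1})=T(F_k)\cup\big(\pm N+T(A)\big).\tag{7}$$
To see this, let three consecutive new positive elements divide $N+i$, $N+j$, $N+l$. By the claim they have a common cofactor $c=j-i=l-j\le2L$. Since $c\mid N$, the numbers $i/c,j/c,l/c$ are consecutive integers. Thus $2c,3c\in F_k$, and $c=1$. This gives (7).

The union of the $F_k$ is symmetric and divisor-closed. It is therefore the set $\mathcal F$ of $\mathscr B$-free integers, where $\mathscr B$ consists of the positive integers outside it that are minimal under divisibility. This $\mathscr B$ contains all primes in all intervals $(L_k,M_k]$, so it is Behrend.

By (6), $S^{N_k}\eta\to\tau\eta$ along odd $k$. Hence $\tau X\subset X$. Since $\eta$ contains $111$, the CA $\tau$ is not surjective.

**Pre-injectivity.** By (7), $T(F_{k+1})=T(F_k)$ for odd $k$, while
$$T(F_{k+1})=T(F_k)+\{-N_k,0,N_k\}$$
for even $k$. These three translates are separated by more than $2L_k$, and $L_{k'}\ge N_k$ for $k'>k$. Consequently, for each even $k$ and for $x=\eta$:

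> Every $n\in T(x)$ has exactly two of the four points $n\pm N_k$, $n\pm2N_k$ in $T(x)$.

This is a local property, so it holds for every $x\in X$.

Suppose $x\ne x'$ differ in finitely many places and $\tau x=\tau x'$. Then $\Delta=T(x)\triangle T(x')$ is finite and nonempty. We may assume there is $n\in T(x)\setminus T(x')$. Choose an even $k$ with $N_k>\operatorname{diam}\Delta$, and choose
$$n'\in T(x)\cap\{n\pm N_k,\ n\pm2N_k\}.$$
Then $n'\in T(x')$. Among the four points attached to $n'$, the sets $T(x)$ and $T(x')$ differ exactly at $n$. They cannot both contain exactly two of these points. This contradiction shows that $\tau$ is pre-injective. ∎

## 8. Proof of Theorem E

### A non-monotone CA

Take distinct odd primes $p_k,q_k$ with convergent reciprocal sum, and put
$$\mathscr B=\{4\}\cup\{2p_k,\ 2q_k,\ p_kq_k:k\ge1\}.$$
This set is taut and $U=\emptyset$. By (2) and Lemmas 3.1 and 3.3,
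$$X=\{x:x\le\varphi(h)\text{ for some }h\},$$
which is hereditary. Define
$$\tau x(n)=\max\{x(n)x(n+1)x(n+2),\ x(n+4)x(n+5)x(n+6)\}.$$

Choose $g$ with $g\equiv0\pmod4$, $g\equiv1\pmod{p_k}$ and $g\equiv5\pmod{q_k}$ for all $k$. Suppose $x\le\varphi(h)$ and $\tau x(n)=1$. Then $h+n\equiv1\pmod4$, and one of the even points $h+n+1$, $h+n+5$ lies in $W$. So $h+g+n$ is odd, and is divisible either by no $p_k$ or by no $q_k$.

Thus $\tau x\le\varphi(h+g)$, and $\tau$ is a CA on $X$. It sends $\{1,2,3\}\in X$ to $\{-3,1\}$, which lies in no translate of $\{1,2,3\}$. ∎

### Two measures of maximal entropy

Let $Q_k,\tilde Q_k$ ($k\ge1$) be pairwise disjoint nonempty finite sets of primes greater than $3$. Write $\Pi Q$ for the product of the elements of $Q$. Let $\mathscr B$ consist of the minimal elements among $6$ and the *level $k$* generators
$$2q_1\cdots q_k\,\Pi\tilde Q_k,\qquad 3\tilde q_1\cdots\tilde q_k\,\Pi Q_k\qquad(q_j\in Q_j,\ \tilde q_j\in\tilde Q_j).$$
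For each $n$, almost all generators are divisible by one of finitely many products of $n$ primes. As in Section 6, (T3) applies.

Let $D_2$ be the set of $z$ that are even, are not divisible by $3$, have a prime factor in every $Q_k$, and are divisible by no $\Pi\tilde Q_k$. Define $D_3$ by exchanging $2$ with $3$ and $Q$ with $\tilde Q$. Both sets lie in $W$. A point of $\partial W$ is a limit of multiples of generators whose levels tend to infinity. Hence $\partial W\subset D_2\cup D_3$.

Put
$$\rho(Q)=\frac{1-\prod_{q\in Q}(1-1/q)}{1-1/\Pi Q}.$$
Since $\sum1/p=\infty$, finite sets of arbitrarily large primes give values of $\rho$ that are dense in $(0,1)$. We can therefore choose the sets successively so that
$$\prod_k\rho(Q_k)=\tfrac14,\qquad\prod_k\rho(\tilde Q_k)=\tfrac12,\qquad\sum_k\Big(\frac1{\Pi Q_k}+\frac1{\Pi\tilde Q_k}\Big)<\infty.$$
Independence of the coordinates then shows that $m(D_2)$ and $m(D_3)$ are positive, with ratio $2\prod\rho(Q_k)/\prod\rho(\tilde Q_k)=1$. Call their common value $\alpha$.

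*Claim.* The fibre $X_h$ is the union of two cubes $X_h^2$ and $X_h^3$. Here $X_h^s$ is obtained from $\varphi(h)$ by erasing arbitrary positions $n$ with $h+n\in D_s$.

To erase a finite set $J$ with $h+J\subset D_2$, choose distinct large levels $k_j$ for $j\in J$, and change $h_p$ to $-j$ for $p\in\tilde Q_{k_j}$. In any fixed window this erases exactly $J$: at the other positions orders do not increase, and zeros persist. Lemma 3.2 and closedness give $X_h^2\subset X_h$. Likewise $X_h^3\subset X_h$.

Conversely, suppose $x\in X_h$ vanishes at $a$ and $b$, where $h+a\in D_2$ and $h+b\in D_3$. For suitable integers $n$ near $h$, the numbers $n+a$ and $n+b$ are divisible by generators of the first and second kind, of arbitrarily large levels $k$ and $k'$. These generators share a prime from $\tilde Q_k$ if $k\le k'$, and from $Q_{k'}$ otherwise. Arbitrarily large primes would then divide $a-b\ne0$. This proves the claim.

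The rotation on $\widehat{\mathbb Z}$ has zero entropy. So the entropy of an invariant measure on $\widehat X$ equals both its entropy relative to $\widehat{\mathbb Z}$ and the entropy of its projection to $X$. An ergodic measure is carried by one of the two invariant sets $\{(x,h):x\in X_h^s\}$. Its entropy is therefore at most
$$H(x(0)\mid h)\le\alpha\log2.$$

For $s=2,3$, choose $h$ according to $m$ and erase each position $n$ with $h+n\in D_s$ independently with probability $1/2$. This gives an invariant measure of entropy $\alpha\log2$. Its projection $\mu_s$ is a measure of maximal entropy on $X$.

Finally, $W=\overline U$ gives $\operatorname{Per}(U)=\operatorname{Per}(W)\subset6\widehat{\mathbb Z}$. By Lemma 5.1, $x$ determines both $\varphi(h)$ and the parity of $h$. The erased positions have $h+n$ even under $\mu_2$ and odd under $\mu_3$. Hence $\mu_2\ne\mu_3$. ∎

## References

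- [D] A. Dymek, *Automorphisms of Toeplitz 𝓑-free systems*, Bull. Pol. Acad. Sci. Math. 65 (2017).
- [DHK] A. Dymek, N. Haque, S. Kasjan, *On automorphisms of 𝓑-admissible and related subshifts*, arXiv:2606.27170.
- [DKK] A. Dymek, S. Kasjan, G. Keller, *Automorphisms of 𝓑-free and other Toeplitz shifts*, arXiv:2111.10679.
- [DKKL] A. Dymek, S. Kasjan, J. Kułaga-Przymus, M. Lemańczyk, *𝓑-free sets and dynamics*, Trans. Amer. Math. Soc. 370 (2018).
- [DKS] A. Dymek, J. Kułaga-Przymus, D. Sell, *Invariant measures for 𝓑-free systems revisited*, arXiv:2307.02134.
- [Do] T. Downarowicz, *The royal couple conceals their mutual relationship: a noncoalescent Toeplitz flow*, Israel J. Math. 97 (1997).
- [GK] F. Gundlach, J. Klüners, *Symmetries of power-free integers in number fields and their shift spaces*, arXiv:2407.08438.
- [H] R. R. Hall, *Sets of Multiples*, Cambridge University Press, 1996.
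- [K1] G. Keller, *Tautness for sets of multiples and applications to 𝓑-free dynamics*, arXiv:1802.08309.
- [K2] G. Keller, *Generalized heredity in 𝓑-free systems*, Stoch. Dyn. 21 (2021).
- [K3] G. Keller, *Maximal equicontinuous generic factors and weak model sets*, arXiv:1610.03998.
- [KKL] S. Kasjan, G. Keller, M. Lemańczyk, *Dynamics of 𝓑-free sets: a view through the window*, Int. Math. Res. Not. (2019), arXiv:1702.02375.
- [KLRS] G. Keller, M. Lemańczyk, C. Richard, D. Sell, *On the Garden of Eden theorem for 𝓑-free subshifts*, arXiv:2106.14673.
- [KR] G. Keller, C. Richard, *Dynamics on the graph of the torus parametrisation*, arXiv:1511.06137.
- [Me] M. K. Mentzen, *Automorphisms of subshifts defined by 𝓑-free sets of integers*, Colloq. Math. 147 (2017).
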